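\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\wgt}{\mathtt{wgt}}

\title{The price of stability of broadcast games is less than seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a broadcast game, each node of an undirected network selects a path to a common root, and the cost of each link is split evenly among its users. The cheapest outcome is a minimum spanning tree, but selfish users may abandon it. How much more the cheapest stable outcome can cost is a long-standing open question. This ratio, the price of stability, can be arbitrarily close to $20/11$, and Bil\`o, Flammini, and Moscardelli proved that it is bounded by a large constant.

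We prove that every broadcast game has a pure Nash equilibrium that costs at most $6.88$ times the optimum. This determines the price of stability within a factor smaller than four; its exact value remains open. The equilibrium minimizes Rosenthal's potential over an explicit family of spanning trees, which is defined by measuring the paths of the optimal tree in the Euclidean norm of their edge weights.
\end{abstract}

\section{Introduction}
Connecting a set of sites to a common source is among the oldest tasks in network design. A central authority that pays for all links simply builds a minimum spanning tree. The situation changes when the sites pay for the links themselves. Under the most common rule, each link is paid for in equal parts by those who use it. A user then cares only about her own share, and she may prefer a link outside the optimal tree to a long path inside it. Her departure raises the shares of those she leaves behind, who may move as well.

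A designer who cannot dictate the routes must therefore propose a Nash equilibrium, that is, a network in which no user gains by changing her path. Some equilibria are very expensive, but the designer is free to pick the best one. The ratio between its cost and the optimal cost is the \emph{price of stability} \cite{ADK}. It measures the loss that is unavoidable under selfish behavior. Its numerical value matters: a bound that is independent of the size of the network says little about the merits of equal sharing unless the bound is also small.

\medskip\noindent{\bf Problem statement.}
We study the worst-case price of stability of \emph{broadcast games}, in which the graph is undirected and every node other than the root hosts a player. The best known lower bound is $20/11\approx 1.818$ \cite{BCFM}. The best known upper bound is stated as $O(1)$ \cite{BFM}. The constant behind it is large, and the remaining gap is pointed out in \cite[Section 1.1]{FHP}. We ask whether the true value is a small constant.

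\medskip\noindent{\bf Related work.}
Network design games with equal cost sharing were introduced by Anshelevich et al.\ \cite{ADK}. Using the potential function of Rosenthal \cite{R}, they bounded the price of stability with $n$ players by the harmonic number $H_n$. They showed that this is tight in directed graphs and left the undirected case open. For broadcast games, Fiat et al.\ \cite{FKL} proved an upper bound of $O(\log\log n)$ and a lower bound of $12/7$. The lower bound was raised to $20/11$ by Bil\`o et al.\ \cite{BCFM}. The upper bound was improved to $O(\log\log\log n)$ by Lee and Ligett \cite{LL}, and then to a constant by Bil\`o, Flammini, and Moscardelli \cite{BFM}. Kawase and Makino \cite{KM} showed that global minimizers of the potential do not give a constant bound.

In multicast games, some nodes host no player. Freeman, Haney, and Panigrahi \cite{FHP} obtained a constant bound for the case where no two such nodes are adjacent. For general multicast games, Mamageishvili \cite{M} recently improved the $O(\log n/\log\log n)$ bound of Li \cite{L} to the explicit bound $2\ln H_n+13$.

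The work closest to ours is \cite{BFM}; see also the account of it in \cite{FHP}. Building on \cite{FKL,LL}, it starts from the optimal tree and schedules two kinds of potential-decreasing moves. \emph{Homogenization} reroutes groups of players along the optimal tree until nearby players have similar costs. \emph{Absorption} makes the players near a newly opened edge use that edge, so that expensive non-optimal edges stay far apart. We use both kinds of moves, and the plan of bounding the cost through such a separation is also due to these papers. In addition, we use a characterization of equilibrium trees from Augustine et al.\ \cite{ACFK}.

\medskip\noindent{\bf Overview of results and roadmap.}
Our result is the following.

\begin{theorem}\label{thm:main}
Every broadcast game has a pure Nash equilibrium whose cost is at most $6.88$ times the weight of a minimum spanning tree.
\end{theorem}

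We define the distance between two nodes as the Euclidean norm of the edge weights on the path that joins them in the optimal tree. A spanning tree is \emph{separated} if, among any two of its non-optimal edges, the lighter one weighs at most $8/3$ times the distance between them. In Section \ref{sec:eq}, we show that a separated tree of minimum potential is an equilibrium of the unrestricted game. The constant is small because we analyze an absorption as a single move and take credit for the edges that it closes. In Section \ref{sec:weight}, we show that every separated tree is cheap. The proof is an amortized packing argument that does not round the weights into classes. Theorem \ref{thm:main} is the combination of these two results (Theorems \ref{thm:eq} and \ref{thm:weight}).

Section \ref{sec:prelim} contains the definitions, Section \ref{sec:sums} proves the numerical inequalities needed in Section \ref{sec:eq}, and Section \ref{sec:open} lists the questions that remain.

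\section{Definitions and notation}\label{sec:prelim}
A \emph{broadcast game} is given by a connected undirected graph $G=(V,E)$ with edge weights $w_a\ge 0$ and a root $r$. Each of the $n$ other nodes hosts one player, whom we identify with the node. A \emph{state} $T$ specifies a path $T_u$ from each player $u$ to $r$. If $n_a(T)$ of these paths contain edge $a$, then player $u$ pays $\sum_{a\in T_u}w_a/n_a(T)$. The state is a (pure Nash) \emph{equilibrium} if no player can pay less by changing only her own path. Its cost $\wgt(T)$ is the total weight of the edges in use. Its \emph{potential} \cite{R} is
\[
\Phi(T)=\sum_{a\in E}w_aH_{n_a(T)},\qquad\text{where } H_k=1+\frac12+\dots+\frac1k \text{ and } H_0=0 .
\]
We use the subadditivity $H_{j+k}\le H_j+H_k$ of the harmonic numbers and their concavity, in the form
\begin{equation}\label{eq:concave}
H_j\le H_k+\lambda(j-k)\qquad\text{for } j\ge0,\ k\ge1,\ \tfrac1{k+1}\le\lambda\le\tfrac1k .
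\end{equation}

We regard a spanning tree $T$ as the state in which all players follow their tree paths. The path $T_r$ is empty, and the first edge of $T_v$ is the \emph{parent edge} of $v\ne r$. The \emph{price} of an edge $a$ for player $u$ is the amount that she would pay for it if nobody else moved. Thus, $p^u_a=w_a/n_a(T)$ for $a\in T_u$, and $p^u_a=w_a/(n_a(T)+1)$ otherwise. The \emph{virtual cost} of a node $v$ with respect to $u$ is
\[
\pi_u(v)=\sum_{a\in T_v}p^u_a .
\]
In particular, $\pi_u(u)$ is what $u$ pays in $T$, and $\pi_u(r)=0$.

We need two known facts, which we prove for completeness. The first is \cite[Lemma 2]{ACFK} without subsidies.

\begin{lemma}\label{lem:edge}
If a spanning tree $T$ is not an equilibrium, then there are a player $u$ and an edge $(u,z)\notin T$ such that $w_{(u,z)}+\pi_u(z)<\pi_u(u)$.
\end{lemma}
\begin{proof}
Some player $v$ has a path to $r$ of total price less than $\pi_v(v)$. By telescoping, this path traverses an edge $a$ from a node $u$ to a node $z$ with $\pi_v(u)-\pi_v(z)>p^v_a$. Then $u\ne r$ and $a\notin T$, so $p^v_a=w_a$. Finally,
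\[
\pi_u(u)-\pi_u(z)=\sum_{a'\in T_u\setminus T_z}\frac{w_{a'}}{n_{a'}(T)}-\sum_{a'\in T_z\setminus T_u}\frac{w_{a'}}{n_{a'}(T)+1}\ge\pi_v(u)-\pi_v(z).\qedhere
\]
\end{proof}

The second fact is a version of the procedure that turns a state into a tree in \cite{FKL,BFM}. Our version keeps track of the direction in which each edge is used.

\begin{lemma}\label{lem:tree}
Suppose that every player is given a walk from her node to $r$, and that these walks traverse each edge $a$ a total of $k_a$ times. Then there is a spanning tree $T'$ with $\Phi(T')\le\sum_aw_aH_{k_a}$ in which the parent edge of every node $v\ne r$ is an edge through which some walk leaves $v$.
\end{lemma}
\begin{proof}
Form a directed graph that contains each edge $a$ in every direction in which it is traversed, with length $w_a/k_a$. Let $T'$ be a tree of shortest paths to $r$ in this graph. No player's path in $T'$ is longer than her walk, so $\sum_{a:k_a\ge1}\frac{w_a}{k_a}(n_a(T')-k_a)\le0$. Now apply (\ref{eq:concave}) with $\lambda=1/k_a$.
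\end{proof}

Throughout the paper, $M$ is a fixed minimum spanning tree of $G$, and $M[u,v]$ is its path from $u$ to $v$. We define
\[
d(u,v)=\Big(\sum_{a\in M[u,v]}w_a^2\Big)^{1/2}\qquad\text{and}\qquad\kappa=\frac83 .
\]

\begin{defn}
Let $T$ be a spanning tree. For $v\ne r$, let $\omega_v(T)$ be the weight of the parent edge of $v$ in $T$ if this edge is not in $M$, and zero otherwise. Let $\omega_r(T)=\infty$. The tree $T$ is \emph{separated} if
\[
\min\{\omega_u(T),\omega_v(T)\}\le\kappa\, d(u,v)\qquad\text{for all distinct } u,v\in V .
\]
\end{defn}

Separated trees exist, since $M$ is one.

\section{Separated equilibria}\label{sec:eq}
In this section, we show that the family of separated trees always contains an equilibrium. The difficulty is that an improving move may lead out of the family, because the new edge may be too close to other non-optimal edges. We show that all these edges can then be closed at once without increasing the potential.

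\begin{theorem}\label{thm:eq}
A tree that has minimum potential among the separated trees is an equilibrium.
\end{theorem}

The proof uses the following inequalities, which are proved in Section \ref{sec:sums}. For positive integers $l$ and $s$, let $h_l=H_l/l$ and $\gamma_s=s/(s+1)$. Let $b^s$ be the vector with coordinates
\[
b^s_l=h_l+\frac1{s+1-l}\quad\text{for }1\le l\le s,\qquad b^s_l=0\quad\text{for } l>s .
\]
All norms are Euclidean.

\begin{lemma}\label{lem:sums}
For all integers $0\le i<m$,
\[
\text{\rm(a)}\quad\sum_{l=1}^m\Big(h_l+\frac1{m+2-l}\Big)^2\le\kappa^2,
\qquad\qquad
\text{\rm(b)}\quad\Big\|\sum_{s=i+1}^mb^s\Big\|\le\kappa\Big(\frac12+\sum_{s=i+1}^m\gamma_s\Big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:eq}]
Let $T$ be a separated tree of minimum potential, and suppose that it is not an equilibrium. Take $u$ and $z$ as in Lemma \ref{lem:edge}. We abbreviate $W=w_{(u,z)}$, $\pi=\pi_u$, $n_a=n_a(T)$, and $\omega_v=\omega_v(T)$. Thus,
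\begin{equation}\label{eq:improve}
W+\pi(z)<\pi(u).
\end{equation}

All the trees that we compare with $T$ arise in the same way. A \emph{rerouting} towards a node $x$ selects a set of players, the \emph{movers}. Each mover $j$ follows $T_j$ up to an \emph{exit node} $y_j$, then takes a path $Q_j$ from $y_j$ to $x$, and finally follows $T_x$. The other players keep their paths. Let $g_a$ be the number of paths $Q_j$ that contain $a$, and let $f_a$ be the number of all other traversals of $a$. For $a\in T$, put
\[
\sigma_a=w_aH_{n_a}+p^u_a(f_a-n_a)-w_aH_{f_a}.
\]
By (\ref{eq:concave}), $\sigma_a\ge0$. Moreover, $f_a=0$ for $a\notin T$, and $\sum_{a\in T}p^u_a(f_a-n_a)=\sum_j(\pi(x)-\pi(y_j))$, where $j$ ranges over the movers. By subadditivity, the tree $T'$ that Lemma \ref{lem:tree} produces from these walks therefore satisfies
\begin{equation}\label{eq:reroute}
\Phi(T')-\Phi(T)\le\sum_j\big(\pi(x)-\pi(y_j)\big)+\sum_{a\in E}w_aH_{g_a}-\sum_{a\in T}\sigma_a .
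\end{equation}
The last sum contains the credit for closed edges. Let $n'_a$ be the number of players other than $u$ who use $a$ in $T$. Then, for $a\in T$,
\begin{equation}\label{eq:credit}
f_a=0\quad\Longrightarrow\quad\sigma_a=w_a\big(H_{n'_a+1}-1\big).
\end{equation}
Indeed, if $a\in T_u$, then $n'_a+1=n_a$ and $p^u_an_a=w_a$. Otherwise, $n'_a=n_a$ and $H_{n_a}-\frac{n_a}{n_a+1}=H_{n_a+1}-1$.

We first show that nodes near $u$ do not have a much smaller virtual cost than $u$. The reroutings used for this are the homogenization moves of \cite{BFM}.

\begin{claim}\label{cl:hom}
Let $u=x_0,x_1,\dots,x_s$ be a path in $M$ with edge weights $w_1,\dots,w_s$, and suppose that none of $x_0,\dots,x_{s-1}$ is the root. Then
\[
\pi(u)-\pi(x_s)\le\sum_{l=1}^sh_lw_l\le\kappa\,d(u,x_s).
\]
\end{claim}
\begin{proof}
Let $\Delta_l=\pi(x_{l-1})-\pi(x_l)$. For $1\le k\le s$, consider the rerouting towards $x_k$ in which the players $x_0,\dots,x_{k-1}$ exit at their own nodes and travel along $M$. In the resulting tree $T'$, each node either keeps its parent edge or has a parent edge in $M$. Hence, $T'$ is separated and $\Phi(T')\ge\Phi(T)$. Since $\sum_{j<k}(\pi(x_j)-\pi(x_k))=\sum_{l\le k}l\Delta_l$, inequality (\ref{eq:reroute}) gives
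\[
R_k:=\sum_{l=1}^k(w_lH_l-l\Delta_l)\ge0 .
\]
Summation by parts yields
\[
\sum_{l=1}^s(h_lw_l-\Delta_l)=\frac{R_s}s+\sum_{k=1}^{s-1}\frac{R_k}{k(k+1)}\ge0,
\]
which is the first inequality. The second follows from the Cauchy--Schwarz inequality and Lemma \ref{lem:sums}(a).
\end{proof}

\begin{claim}\label{cl:near}
No node $y$ with $\kappa\,d(u,y)\le W$ is the root or lies on $T_z$.
\end{claim}
\begin{proof}
Let $y'=r$ if $M[u,y]$ contains the root, and $y'=y$ otherwise. Then $d(u,y')\le d(u,y)$, so Claim \ref{cl:hom} and (\ref{eq:improve}) give $\pi(y')\ge\pi(u)-W>\pi(z)\ge0$. Hence, $y'\ne r$, which means that $y'=y$ and $\pi(y)>\pi(z)$. On the other hand, all nodes of $T_z$ have virtual cost at most $\pi(z)$.
\end{proof}

We now define the absorption. Call a node $v\ne u$ a \emph{rival} if $\min\{W,\omega_v\}>\kappa\,d(u,v)$. Let $S$ consist of $u$ and the nodes of the paths $M[u,v]$ for all rivals $v$. By Claim \ref{cl:near}, $S$ contains neither the root nor a node of $T_z$. Consider the following rerouting towards $z$.
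\begin{itemize}
\item Every player in $S$ is a mover and exits at her own node.
\item Every other player whose path in $T$ visits a rival is a mover and exits at the first rival $v$ that she visits. We call her a \emph{follower} of $v$.
\item Every mover travels from her exit node to $u$ along $M$ and then takes the edge $(u,z)$.
\end{itemize}
Let $T'$ be the resulting tree. The walks leave a rival only through edges of $M$. Hence, for every rival $v$, we have $\omega_v(T')=0$, and $f_a=0$ for the parent edge $a$ of $v$ in $T$. Furthermore, $\omega_v(T')\in\{0,\omega_v\}$ for all $v\ne u$, and $\omega_u(T')\in\{0,\omega_u,W\}$. Since $T$ is separated, the definition of a rival shows that $T'$ is separated too. It remains to prove that $\Phi(T')<\Phi(T)$, which contradicts the choice of $T$.

We arrange the movers in a sequence that begins with $u$ and continues with one \emph{batch} per rival. The rivals $v$ are taken in non-decreasing order of the number of edges of $M[u,v]$. Consider a rival $v$. Let $u=x_0,\dots,x_m=v$ be the nodes of $M[u,v]$, and let $\mathbf w=(w_1,\dots,w_m)$ be the vector of its edge weights, so that $\|\mathbf w\|=d(u,v)$. The players of this path who are already in the sequence form a prefix $x_0,\dots,x_i$, and $i<m$ by the order of the rivals. The batch of $v$ consists of $x_{i+1},\dots,x_m$, in this order, and then the followers of $v$. Let $q\ge0$ be the number of these followers.

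We distribute the first two sums in (\ref{eq:reroute}) among the movers. Mover $j$ is charged $\pi(z)-\pi(y_j)$. In addition, she is charged $w_a/k$ for each edge $a$ of $Q_j$, where $Q_j$ is the $k$-th path in the sequence that contains $a$. The charge of $u$ is $\pi(z)-\pi(u)+W$, which is negative. For an exit node $x_s$ on $M[u,v]$, inequality (\ref{eq:improve}) and Claim \ref{cl:hom} give
\[
\pi(z)-\pi(x_s)\le\sum_{l=1}^sh_lw_l-W .
\]
Put $t=\min\{W,\omega_v\}$, and recall that $\kappa\|\mathbf w\|<t$.

For $i<s\le m$, player $x_s$ is preceded by the players $x_0,\dots,x_{s-1}$. All $s$ of them use $(u,z)$, and $s-l$ of them use the $l$-th edge of $M[u,v]$. Her charge is therefore at most
\[
\sum_{l=1}^sh_lw_l-W+\sum_{l=1}^s\frac{w_l}{s+1-l}+\frac W{s+1}=\langle b^s,\mathbf w\rangle-\gamma_sW .
\]
By Lemma \ref{lem:sums}(b), the total charge of $x_{i+1},\dots,x_m$ is at most
\[
\kappa\|\mathbf w\|\Big(\frac12+\sum_{s=i+1}^m\gamma_s\Big)-t\sum_{s=i+1}^m\gamma_s\le\frac t2 .
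\]
The $k$-th follower of $v$ is preceded by at least $m+k\ge k+1$ movers on $(u,z)$, and by at least $m+1-l$ movers on the $l$-th edge of $M[u,v]$. By Lemma \ref{lem:sums}(a), her charge is at most
\[
\sum_{l=1}^m\Big(h_l+\frac1{m+2-l}\Big)w_l-W\Big(1-\frac1{k+2}\Big)\le\frac t{k+2}.
\]
So the whole batch is charged at most $t\big(\frac12+\frac13+\dots+\frac1{q+2}\big)=t(H_{q+2}-1)$.

Now let $a$ be the parent edge of $v$ in $T$. It has weight $\omega_v\ge t$. It is used in $T$ by $v$ and by her $q$ followers, none of whom is $u$. By (\ref{eq:credit}), $\sigma_a\ge t(H_{q+2}-1)$, which covers the charge of the batch. Different rivals have different parent edges, and all other terms $\sigma_a$ are non-negative. Hence, (\ref{eq:reroute}) gives
\[
\Phi(T')-\Phi(T)\le\pi(z)-\pi(u)+W<0 .\qedhere
\]
\end{proof}

\section{The weight of separated trees}\label{sec:weight}
We now bound the cost of an arbitrary separated tree. The game plays no role in this section. Let
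\[
\eta=3-\sqrt{14-8\sqrt2}>1.361 .
\]

\begin{theorem}\label{thm:weight}
Every separated tree $T$ satisfies $\wgt(T)\le(1+8/\eta)\,\wgt(M)\le6.88\,\wgt(M)$.
\end{theorem}

The theorem follows from a packing inequality for the distance $d$.

\begin{lemma}\label{lem:pack}
For every ordering $v_0,v_1,\dots,v_n$ of the nodes,
\[
\sum_{i=1}^n\min_{j<i}d(v_i,v_j)\le\frac3\eta\,\wgt(M).
\]
\end{lemma}
\begin{proof}
Both sides are continuous in the weights of the tree $M$, so we may assume that these weights are positive. We view $M$ as a continuous tree in which edge $a$ is an interval of length $w_a^2$. Within this proof, lengths and distances refer to this continuous tree. In particular, two nodes $u$ and $v$ are at distance $d(u,v)^2$.

Let $A_i=\{v_0,\dots,v_i\}$, and let $Z_i$ be the smallest subtree that contains $A_i$. Let $\delta_i(p)$ be the distance from a point $p$ to $A_i$. The \emph{breakpoints} of $Z_i$ are the nodes of $A_i$ and the nodes of degree at least three in $Z_i$. They divide $Z_i$ into paths, which we call \emph{segments}. Define
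\[
\Psi_i=\int_{Z_i}\frac{dp}{\sqrt{2\delta_i(p)}}+\sum_{\text{segments }P\text{ of }Z_i}\sqrt{\mathrm{length}(P)} .
\]
Clearly, $\Psi_0=0$. For $i=n$, every edge $a$ is a segment. It contributes $2\int_0^{w_a^2/2}dy/\sqrt{2y}=2w_a$ to the integral and $w_a$ to the sum. Hence, $\Psi_n=3\,\wgt(M)$, and it suffices to show that
\begin{equation}\label{eq:gain}
\Psi_i-\Psi_{i-1}\ge\eta\sqrt{\delta_{i-1}(v_i)}\qquad\text{for } i=1,\dots,n.
\end{equation}

Fix $i$. Both sides of (\ref{eq:gain}) scale in the same way with the lengths, so we may assume that $\delta_{i-1}(v_i)=1$. Let $z$ be the node of $Z_{i-1}$ closest to $v_i$, and let $\alpha\in[0,1]$ be its distance from $v_i$. The tree $Z_i$ is obtained from $Z_{i-1}$ by adding the path from $z$ to $v_i$. This path contributes $\sqrt\alpha$ to the sum and at least $\int_0^\alpha dy/\sqrt{2y}=\sqrt{2\alpha}$ to the integral. The contribution of $Z_{i-1}$ does not decrease, because $\delta_i\le\delta_{i-1}$ and the square root is subadditive. If $\alpha\ge1/2$, then $\Psi_i-\Psi_{i-1}\ge1+1/\sqrt2>\eta$, and we are done.

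Assume that $\alpha<1/2$. Then $z\notin A_{i-1}$. Let $\beta\ge0$ be the distance from $z$ to the nearest breakpoint of $Z_{i-1}$, and put $\theta=\min\{\alpha+\beta,1/2\}$. We bound the increase on $Z_{i-1}$ of each of the two terms.

If $\beta>0$, then $z$ splits a segment into two parts, of lengths $\beta$ and $\beta'\ge\beta$. The resulting increase $\sqrt\beta+\sqrt{\beta'}-\sqrt{\beta+\beta'}$ of the sum is smallest when $\beta'=\beta$. So, whether or not $\beta$ is zero, the sum over $Z_{i-1}$ increases by at least
\[
(2-\sqrt2)\sqrt\beta\ge(2-\sqrt2)\big(\sqrt\theta-\sqrt\alpha\big).
\]

For the integral, note that all leaves of $Z_{i-1}$ belong to $A_{i-1}$, and so they are at distance at least $1$ from $v_i$. Since $z$ is not a leaf, $Z_{i-1}$ has at least two points at distance $y$ from $v_i$ for every $y\in(\alpha,1/2)$. If $\theta<1/2$, then the breakpoint nearest to $z$ is not in $A_{i-1}$ and has degree at least three. Hence, there are at least three such points for every $y\in(\theta,1/2)$. A point $p$ at distance $y$ from $v_i$ satisfies $\delta_i(p)\le y$ and $\delta_{i-1}(p)\ge1-y$. Therefore, the integral over $Z_{i-1}$ increases by at least $2J(\alpha)+J(\theta)$, where
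\[
J(x)=\int_x^{1/2}\Big(\frac1{\sqrt{2y}}-\frac1{\sqrt{2(1-y)}}\Big)dy=2-\sqrt{2x}-\sqrt{2(1-x)} .
\]
Adding all contributions, we obtain
\begin{align*}
\Psi_i-\Psi_{i-1}&\ge(1+\sqrt2)\sqrt\alpha+(2-\sqrt2)\big(\sqrt\theta-\sqrt\alpha\big)+2J(\alpha)+J(\theta)\\
&=6-\Big[\sqrt\alpha+2\sqrt2\sqrt{1-\alpha}\Big]-\Big[(2\sqrt2-2)\sqrt\theta+\sqrt2\sqrt{1-\theta}\Big].
\end{align*}
By the Cauchy--Schwarz inequality, the first bracket is at most $3$ and the second is at most $\sqrt{14-8\sqrt2}$. This proves (\ref{eq:gain}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weight}]
Order the nodes as $v_0=r,v_1,\dots,v_n$ by non-increasing $\omega_v(T)$. Since $T$ is separated, $\omega_{v_i}(T)\le\kappa\,d(v_i,v_j)$ for all $j<i$. By Lemma \ref{lem:pack}, the edges of $T$ outside $M$ have total weight
\[
\sum_{i=1}^n\omega_{v_i}(T)\le\frac{3\kappa}\eta\,\wgt(M)=\frac8\eta\,\wgt(M).
\]
The other edges of $T$ have total weight at most $\wgt(M)$.
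\end{proof}

\section{Bounds on harmonic sums}\label{sec:sums}
It remains to prove Lemma \ref{lem:sums}. Both of its parts follow from a bound on a single sequence of inner products,
\[
K_s=\langle b^s,b^{s+2}\rangle=\sum_{l=1}^s\Big(h_l+\frac1{s+1-l}\Big)\Big(h_l+\frac1{s+3-l}\Big).
\]

\begin{claim}\label{cl:K}
For every $s\ge1$, it holds that $K_s\le\kappa^2\gamma_s\gamma_{s+2}$.
\end{claim}
\begin{proof}
For $s=1$, both sides equal $8/3$. The cases $2\le s\le11$ are listed below, with $K_s$ rounded up and the right-hand side rounded down.
\begin{center}
\begin{tabular}{c|cccccccccc}
$s$&2&3&4&5&6&7&8&9&10&11\\\hline
$K_s$&3.78&4.38&4.75&5.00&5.17&5.30&5.40&5.47&5.53&5.57\\
$\kappa^2\gamma_s\gamma_{s+2}$&3.79&4.44&4.87&5.18&5.41&5.60&5.74&5.86&5.96&6.05
\end{tabular}
\end{center}
For larger $s$, let
\[
X_s=\sum_{l=1}^s\frac{h_l}{s+1-l}\qquad\text{and}\qquad U_s=\sum_{l=1}^sh_l^2+2X_s+\frac34 .
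\]
Since $\sum_{k\ge1}\frac1{k(k+2)}=\frac34$, expanding the product gives $K_s\le U_s$. We show by induction that $U_s\le\kappa^2\gamma_s\gamma_{s+2}$ for $s\ge12$. For the base case, $\sum_{l\le12}h_l^2<3.17$ and $X_{12}<1.09$, so $U_{12}<6.10$, whereas $\kappa^2\gamma_{12}\gamma_{14}>6.12$.

Let $s\ge13$, and write $H^{(2)}_s=\sum_{k\le s}k^{-2}$. We use the standard identities
\[
\sum_{l=1}^s\frac{H_l}l=\frac{H_s^2+H^{(2)}_s}2\qquad\text{and}\qquad\sum_{l=1}^s\frac{H_l}{s+1-l}=H_{s+1}^2-H^{(2)}_{s+1}.
\]
By partial fractions, the two left-hand sides add up to $(s+1)X_s$. With $B=(3H_s^2-H_s^{(2)})/2$, the identities for $s$ and for $s-1$ give
\[
(s+1)X_s=B+\frac{2H_s}{s+1}\qquad\text{and}\qquad sX_{s-1}=B-\frac{H_s}s .
\]
Hence, $s(s+1)(X_s-X_{s-1})=\big(\frac{2s}{s+1}+\frac{s+1}s\big)H_s-B\le3H_s-B$. It follows that
\[
s(s+1)(U_s-U_{s-1})\le6H_s-\Big(2-\frac1s\Big)H_s^2+H_s^{(2)}\le\max_{x}\Big(6x-\frac{25}{13}x^2\Big)+1.65=6.33 .
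\]
On the other hand, $\gamma_s-\gamma_{s-1}=\frac1{s(s+1)}$, and so
\[
s(s+1)\,\kappa^2(\gamma_s\gamma_{s+2}-\gamma_{s-1}\gamma_{s+1})\ge\kappa^2\gamma_{s+1}\ge\frac{64}9\cdot\frac{14}{15}>6.6 .
\]
This completes the induction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sums}]
For $h\ge0$ and $k\ge1$, we have $(h+\frac1{k+1})^2\le(h+\frac1k)(h+\frac1{k+2})$. Taking $k=m+1-l$, we see that the sum in (a) is at most $K_m$, which is at most $\kappa^2$ by Claim \ref{cl:K}.

For (b), let $F(s,t)=\langle b^s,b^t\rangle-\kappa^2\gamma_s\gamma_t$. For $t\ge s$, the inner product decreases with $t$, while $\gamma_t$ increases. So Claim \ref{cl:K} implies that $F(s,t)\le0$ whenever $t\ge s+2$. The coordinates of $b^s$ are at most $2$, and therefore
\begin{align*}
\langle b^s,b^s-b^{s+1}\rangle&\le2\sum_{k=1}^s\Big(\frac1k-\frac1{k+1}\Big)=2\gamma_s,\\
\langle b^s,b^{s+1}-b^{s+2}\rangle&\le2\sum_{k=1}^s\Big(\frac1{k+1}-\frac1{k+2}\Big)=\gamma_s\gamma_{s+1}.
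\end{align*}
Together with Claim \ref{cl:K}, these inequalities give
\begin{align*}
F(s,s)&\le\gamma_s\big(2+\gamma_{s+1}+\kappa^2(\gamma_{s+2}-\gamma_s)\big),\\
F(s,s+1)&\le\gamma_s\big(\gamma_{s+1}+\kappa^2(\gamma_{s+2}-\gamma_{s+1})\big).
\end{align*}
The last bound is positive, so
\[
F(s,s)+2\max\{F(s,s+1),0\}\le\gamma_s\Big[2+3\gamma_{s+1}+\frac{2\kappa^2}{(s+1)(s+3)}+\frac{2\kappa^2}{(s+2)(s+3)}\Big].
\]
The bracket equals $4+\frac5{12}\kappa^2$ for $s=1$ and is at most $5+\frac7{30}\kappa^2$ for $s\ge2$. Both numbers are smaller than $7$, and hence smaller than $\kappa^2=64/9$. With $\Gamma=\sum_{s=i+1}^m\gamma_s$, we conclude that
\[
\Big\|\sum_{s=i+1}^mb^s\Big\|^2=\kappa^2\Gamma^2+\sum_{s,t=i+1}^mF(s,t)\le\kappa^2(\Gamma^2+\Gamma)\le\kappa^2\Big(\Gamma+\frac12\Big)^2 .\qedhere
\]
\end{proof}

\section{Open problems}\label{sec:open}
The worst-case price of stability of broadcast games lies between $20/11$ and $6.88$, and we have not determined its exact value. We do not claim that the constant $8/3$ or the constant $3/\eta\approx2.2$ of Lemma \ref{lem:pack} is optimal. The latter cannot be reduced below $1+1/\sqrt2$, as a long path of unit edges ordered by repeated bisection shows. Our analysis also pays for the whole of $M$ in addition to the edges that replace parts of it, and it would be interesting to avoid this loss.

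Does minimizing the potential over a suitable family of trees also give a small constant for the quasi-bipartite multicast games of \cite{FHP}? Our proof does not apply directly, since Claim \ref{cl:hom} and the absorption both need a player at every node of a path. Finally, our reroutings move many players at once. We do not know whether an equilibrium of comparable cost can always be reached from a minimum spanning tree through improving moves of single players.

\end{document}
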